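# Modular classes of leaf closures and Bondal's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondal conjectured that the locus where a Poisson structure on a Fano manifold has rank at most $2k$ has dimension at least $2k+1$. We show that a failure of this bound forces the existence of a symplectic leaf on which two modular classes are nontrivial: that of the ambient manifold, and that of the Zariski closure of the leaf. As a consequence, the conjecture holds for every $k$, in every dimension, for all Poisson homogeneous structures on flag varieties and for all Poisson structures induced by $r$-matrices of semisimple groups. A localization argument proves it for Poisson structures which are rescaled by a $\mathbb C^*$-action, or preserved by one with finitely many fixed points. It then holds for all limits of these structures. The general case is not settled.

**Contents**

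1. Introduction
2. Modular vector fields and Poisson subvarieties
3. The modular class of a leaf closure
4. The case of Poisson group actions
5. A localization lemma and $\mathbb C^*$-actions
6. Limits, and what remains

## 1 Introduction

Let $X$ be a complex manifold with a holomorphic Poisson structure $\pi$. Write $\tilde\pi:T^*X\to TX$ for the anchor of its cotangent Lie algebroid, and put $H_f=\tilde\pi(df)$. Evens, Lu and Weinstein [ELW] showed that this Lie algebroid has a natural representation on the canonical bundle $K_X$. For a local volume form $\mu$, it is described by the **modular vector field** $w_\mu$:
$$L_{H_f}\mu=w_\mu(f)\,\mu .$$
They also showed that in the holomorphic case the modular class is tied to the Chern class of the line bundle on which the algebroid acts.

When $X$ is Fano, this tie should force $\pi$ to degenerate far more than a general bivector field does. Put
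$$D_{2k}=\{x\in X:\ \operatorname{rank}\pi_x\le 2k\}.$$

**Conjecture** (Bondal [Bon]). *If $X$ is a Fano manifold and $0\le 2k<\dim X$, then $\dim D_{2k}\ge 2k+1$.*

Polishchuk [Po] proved this for the first drop in rank in odd dimensions, and Beauville [Be] observed that the argument applies to the first drop in general. Gualtieri and Pym [GP] used the modular vector field to prove the conjecture in dimension four. Druel, Pereira, Pym and Touzet [DPPT] proved it in dimension five. These papers treat the values of $k$ nearest the top. Aza [Az] showed that the bound holds for at least one of any two consecutive distinct degeneracy loci.

In this paper we treat all values of $k$ at once. The Zariski closure $Y$ of a symplectic leaf is a Poisson variety, so it has modular vector fields $w^Y_\mu$ of its own on its smooth locus.

**Definition 1.1.** A Poisson variety $Y$ is **semifinite** if there are a nonzero rational volume form $\mu$ and a closed rational 1-form $\theta$ on $Y$ with $w^Y_\mu=\tilde\pi(\theta)$.

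This says that the multivalued volume form $e^{\int\theta}\mu$ is invariant under Hamiltonian flows. The name comes from the analogy with von Neumann algebras in [We].

**Theorem 1.2.** *Let $X$ be a Poisson Fano manifold with $\dim D_{2k}\le 2k<\dim X$. Then $X$ has a symplectic leaf of dimension greater than $2k$ with the following properties.*

1. *Its isotropy Lie algebra is not unimodular.*
2. *Its Zariski closure is not semifinite.*
3. *Its Zariski closure is uniruled, and contains the leaf with codimension at least two.*

We give two groups of results on the conjecture. The first follows from Theorem 1.2, and the second from a localization argument.

**Theorem 1.3.** *Bondal's conjecture holds, for all $k$, for a Poisson Fano manifold $(X,\pi)$ in each of the following cases.*

(a) *Every leaf with non-unimodular isotropy has semifinite Zariski closure.*

(b) *A connected semisimple Poisson Lie group acts on $X$ by an algebraic Poisson action whose orbits are Poisson submanifolds.*

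(c) *A $\mathbb C^*$-action on $X$ rescales $\pi$ with nonzero weight.*

(d) *A $\mathbb C^*$-action on $X$ preserves $\pi$ and has finitely many fixed points.*

*It also holds for every limit of such pairs $(X,\pi)$ in an algebraic family of Poisson Fano manifolds.*

We do not prove the conjecture in general. What is missing is described in Section 6.

The closest earlier result is in [DPPT]. There, a Poisson subvariety with small singular set is excluded when its foliation carries a closed strongly directed positive current, which is automatic for the closure of an algebraic leaf. Proposition 3.1(2) is a variant of that result. It obtains the current from a theorem of Demailly [De], as is done for foliations with trivial canonical class in [LPT]. Proposition 3.1(1) is the Bott vanishing argument of [Po] and [GP], and Proposition 3.1(3) is close to the codimension one arguments of [DPPT]. Lemma 5.1 uses the transgression behind Bott's residue formula [Bo].

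## 2 Modular vector fields and Poisson subvarieties

In this section we collect the facts that will be used later. From now on $X$ is a Fano manifold and $L=K_X^{-1}$. Subvarieties are closed and irreducible.

The modular vector fields satisfy
$$w_{g\mu}=w_\mu-\tilde\pi(d\log g),\qquad L_{w_\mu}\pi=0,\qquad [w_\mu,H_f]=H_{w_\mu(f)} .\tag{1}$$
Thus the class of $w_\mu$ in the normal space to a leaf does not depend on $\mu$, and it is preserved by Hamiltonian flows.

**Lemma 2.1.** *The vector $w_\mu(x)$ is tangent to the leaf through $x$ if and only if the isotropy Lie algebra $\mathfrak g_x=\ker\tilde\pi_x$ is unimodular.*

**Proof.** If $df(x)\in\mathfrak g_x$, then $H_f$ vanishes at $x$, and $w_\mu(f)(x)$ is the trace of its linear part. On the tangent space to the leaf this linear part is symplectic, so it has trace zero. On the normal space $\mathfrak g_x^*$ it is, up to sign, the coadjoint action of $df(x)$. Hence $w_\mu(x)$ restricts on $\mathfrak g_x$ to the adjoint character, up to sign. **Q.E.D.**

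Choose a Hermitian metric on $K_X$ whose dual has positive curvature, and set
$$\kappa=\partial\bar\partial\log|\mu|^2,\qquad Z=w_\mu+\tilde\pi(\partial\log|\mu|^2).$$
By (1), both are independent of $\mu$. The form $i\kappa$ is Kähler, and $Z$ is a smooth vector field of type $(1,0)$ on $X$. Regarding $\kappa$ as a $(0,1)$-form with values in $T^*X$, we have
$$\bar\partial Z=\pm\tilde\pi(\kappa).\tag{2}$$
Signs of this kind will play no role.

A **Poisson subvariety** is a subvariety to which all Hamiltonian vector fields are tangent. The Zariski closure of a leaf is one. By Seidenberg's theorem [Se], a vector field tangent to a reduced algebraic set is tangent to its irreducible components and to its singular locus.

Let $Y$ be a Poisson subvariety on which $\pi$ has generic rank $p=2r>0$, and write $\dim Y=p+q$. Let $Y_{\rm reg}$ be the set of smooth points of $Y$ where the rank is $p$. The components of $Y\setminus Y_{\rm reg}$ are Poisson subvarieties.

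On $Y_{\rm reg}$ the leaves form a regular foliation, with tangent bundle $F$ and normal bundle $N$. Contraction with $\pi^r$ identifies $K_Y$ with $\wedge^qN^*$. We write this identification as a nowhere vanishing section
$$\nu\in H^0(Y_{\rm reg},\Omega^q\otimes K_Y^{-1}).$$

## 3 The modular class of a leaf closure

Keep the notation above, and assume that
$$\dim(Y\setminus Y_{\rm reg})\le p-2.\tag{3}$$
Let $L^m$ be very ample, let $s_1,\dots,s_{p-1}$ be general sections of it, and put
$$S=Y\cap\{s_1=\dots=s_{p-1}=0\}.$$
By (3) and Bertini's theorem, $S$ is a connected projective manifold of dimension $q+1$ contained in $Y_{\rm reg}$. The restriction $\nu|_S$ is not zero, because the $ds_j$ are independent on $F$ at a general point of $S$.

**Proposition 3.1.** *Under the assumption (3), the following hold.*

1. *The field $Z$ is not tangent to $F$ on all of $Y_{\rm reg}$.*
2. *The line bundle $K_Y|_S$ is not pseudo-effective.*
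3. *We have $q\ge2$.*

**Proof.** (1) Suppose that $Z=\tilde\pi(a)$ on $Y_{\rm reg}$, for a smooth $(1,0)$-form $a$. By (2), one of the two forms $\kappa\pm\bar\partial a$ is a $(0,1)$-form with values in $N^*$. Its power of degree $q+1$ is then zero. Stokes' theorem gives $\int_S\kappa^{q+1}=0$, which is impossible for a Kähler form.

(2) We first show that there is a smooth $(q+1,0)$-form $g$ on $S$, with values in $K_Y^{-1}$, such that
$$\kappa\wedge\nu=\bar\partial g\qquad\text{on }S.\tag{4}$$
Along $S$, the $ds_j$ are holomorphic sections of $T^*X\otimes L^m$. Put $\delta=ds_1\wedge\dots\wedge ds_{p-1}$. Adjunction identifies $K_S\otimes K_Y^{-1}$ with $L^{m(p-1)}|_S$. Under this identification, $\kappa\wedge\nu$ becomes the $(0,1)$-form $\pm\langle\pi^r,\kappa\wedge\delta\rangle$.

For any covector $\alpha$, the contraction of $\pi^r$ with $\alpha$ is $r\,\tilde\pi(\alpha)\wedge\pi^{r-1}$. So (2) gives
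$$\bar\partial\,\langle Z\wedge\pi^{r-1},\delta\rangle=\pm\tfrac1r\,\langle\pi^r,\kappa\wedge\delta\rangle .$$
This proves (4).

Suppose now that $K_Y|_S$ is pseudo-effective. It then has a singular metric with plurisubharmonic local weights $\varphi$. We use the following result, established in the proof of the main theorem of [De]:

> On a compact Kähler manifold, a holomorphic form $\nu$ with values in the dual of a pseudo-effective line bundle satisfies $\partial\nu+\partial\varphi\wedge\nu=0$.

It follows that $e^\varphi\bar\nu$ is a bounded, $\bar\partial$-closed $(0,q)$-form on $S$ with values in $K_Y$. By (4),
$$\int_S\kappa\wedge\nu\wedge e^\varphi\bar\nu=\int_S\bar\partial g\wedge e^\varphi\bar\nu=0 .$$
But $i^{q^2}e^\varphi\nu\wedge\bar\nu$ is a nonzero semipositive form and $i\kappa$ is Kähler. This is a contradiction.

(3) If $q=0$, then $K_Y$ is trivial on $Y_{\rm reg}$, contrary to (2). Suppose that $q=1$, so that $K_Y=N^*$ and $S$ is a surface.

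Extend the Bott connection on $N^*$ to a smooth connection of type $(1,0)$. The $(1,1)$-part $c$ of its curvature is a $(0,1)$-form with values in $N^*$. Thus $c=\nu\wedge\psi$, where $\psi$ is a $\bar\partial$-closed $(0,1)$-form with values in $K_Y$. It follows that $c^2=0$. By (4), we also have $\int_S\kappa\wedge c=0$.

The Hodge index theorem now shows that $K_Y|_S$ is numerically trivial. This again contradicts (2). **Q.E.D.**

The next lemma is where the modular class of $Y$ itself enters.

**Lemma 3.2.** *Suppose that $Y$ is semifinite and that no smaller Poisson subvariety of $Y$ meets $Y_{\rm reg}$. Then $K_Y$ has a flat holomorphic connection on $Y_{\rm reg}$.*

**Proof.** Let $\mu$ and $\theta$ be as in Definition 1.1, and define a flat rational connection by $\nabla\mu=-\theta\otimes\mu$. Let $\mu_0$ be a local holomorphic volume form on $Y_{\rm reg}$, and write $\mu=f\mu_0$. Then $\nabla\mu_0=-\theta_0\otimes\mu_0$, where $\theta_0=\theta+d\log f$. By (1),
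$$\tilde\pi(\theta_0)=w^Y_{\mu_0}.$$
Hence the restriction of $\theta_0$ to $F$ is holomorphic.

Let $\Delta$ be a component of the polar divisor of $\nabla$ in $Y_{\rm reg}$. Suppose that $F$ is not tangent to $\Delta$. Near a general point of $\Delta$, choose coordinates such that $\Delta=\{x=0\}$ and $\partial_x$ is a section of $F$. Since $\theta_0$ is closed,
$$L_{\partial_x}\theta_0=d(\theta_0(\partial_x)),$$
and the right side is holomorphic. This is impossible, because $L_{\partial_x}$ raises the order of a pole along $\Delta$.

So $F$ is tangent to $\Delta$, and the closure of $\Delta$ is a smaller Poisson subvariety meeting $Y_{\rm reg}$. By assumption there is no such subvariety. Hence $\nabla$ has no poles. **Q.E.D.**

**Proof of Theorem 1.2.** Since $\dim D_{2k}<\dim X$, some Poisson subvarieties are not contained in $D_{2k}$. Let $Y$ be one of least dimension. Its generic rank $p$ is at least $2k+2$.

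Every smaller Poisson subvariety of $Y$ lies in $D_{2k}$. This has three consequences.

- The set $Y\setminus Y_{\rm reg}$ has dimension at most $2k\le p-2$, so (3) holds.
- No smaller Poisson subvariety meets $Y_{\rm reg}$.
- Every leaf in $Y_{\rm reg}$ is Zariski dense in $Y$.

Fix a leaf in $Y_{\rm reg}$. If its isotropy were unimodular, then $w_\mu\wedge\pi^r$ would vanish along it, by Lemma 2.1. By density it would vanish on $Y$, contrary to Proposition 3.1(1).

If $Y$ were semifinite, then $K_Y|_S$ would be flat, by Lemma 3.2. It would therefore be pseudo-effective, contrary to Proposition 3.1(2).

If $Y$ were not uniruled, then the canonical bundle of a resolution of $Y$ would be pseudo-effective [BDPP]. So would its restriction to a very general $S$, again contrary to Proposition 3.1(2).

The statement on the codimension is Proposition 3.1(3). **Q.E.D.**

Case (a) of Theorem 1.3 follows at once.

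## 4 The case of Poisson group actions

We now show that many leaf closures are semifinite. The following criterion will suffice.

**Lemma 4.1.** *Let $Y'\to Y$ be dominant and generically finite. Suppose that the symplectic foliation pulled back to $Y'$ is, generically, the common kernel of a family of closed rational 1-forms. Then $Y$ is semifinite.*

**Proof.** Choose $q$ generically independent forms in the family, and let $\nu'$ be their product. It is closed, and its kernel is $F$. So it is preserved by Hamiltonian vector fields. The same is then true of the rational volume form $\mu'$ on $Y'$ whose contraction with $\pi^r$ is $\nu'$.

Let $\mu$ be a nonzero rational volume form on $Y$, and write $\mu'=f\mu$ on $Y'$. By (1), we have $w^Y_\mu=\tilde\pi(d\log f)$. Taking the trace from $\mathbb C(Y')$ to $\mathbb C(Y)$ gives
$$w^Y_\mu=\tilde\pi(\theta),\qquad \theta=\frac{d\log{\rm Norm}(f)}{[\mathbb C(Y'):\mathbb C(Y)]}.$$
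**Q.E.D.**

**Example 4.2.** Let a connected commutative algebraic group $T$ act on $X$, preserving $\pi$. Suppose that the union $O$ of the $T$-translates of a leaf is a locally closed algebraic submanifold.

On $O$, the Lie algebra $\mathfrak t$ surjects onto the normal spaces to the leaves. The kernel $\mathfrak t_0$ is constant, because the surjection is invariant under $T$ and under Hamiltonian flows. We obtain a closed 1-form on $O$ with values in $\mathfrak t/\mathfrak t_0$ whose kernel is the symplectic foliation. By Lemma 4.1, the closure of each leaf in $O$ is semifinite.

This covers algebraic leaves, for which $T$ is trivial, and torus invariant Poisson structures on toric varieties.

The leaves of a Poisson homogeneous space need not be algebraic, nor become algebraic after saturation by a group of symmetries. We can still treat them, using the Drinfeld double.

**Proposition 4.3.** *Let $G$ be a connected semisimple Poisson Lie group, and let $O$ be an algebraic Poisson homogeneous space of $G$. Then the Zariski closure of every leaf of $O$ is semifinite.*

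**Proof.** We may assume that $G$ is simply connected. Let $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ be the double, and fix a point $x$ of the leaf.

By Drinfeld's theorem [Dr], there is a Lagrangian subalgebra $\mathfrak l\subset\mathfrak d$ with the following property. For $g\in G$, the elements of $\mathfrak g$ whose vector fields are tangent to the leaf at $gx$ form the subspace
$$\mathfrak g\cap(\mathfrak g^*+{\rm Ad}_g\,\mathfrak l).\tag{5}$$

Choose a faithful representation $\mathfrak d\subset\mathfrak{gl}_n$. Its restriction to $\mathfrak g$ integrates to an algebraic homomorphism $G\to GL_n$ with finite kernel. We suppress this homomorphism from the notation.

Let $A$ and $B$ be the smallest algebraic subgroups of $GL_n$ whose Lie algebras $\mathfrak a$ and $\mathfrak b$ contain $\mathfrak g^*$ and $\mathfrak l$ respectively. They are connected. By Chevalley's theorem,
$$[\mathfrak a,\mathfrak a]\subset\mathfrak g^*,\qquad[\mathfrak b,\mathfrak b]\subset\mathfrak l .$$
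So $\mathfrak c=\mathfrak a/\mathfrak g^*\oplus\mathfrak b/\mathfrak l$ is an abelian quotient of $\mathfrak a\oplus\mathfrak b$, on which $A\times B$ acts trivially.

Consider the orbit $M=AB\subset GL_n$ of $A\times B$. The Lie algebras of the stabilizers of its points all have the same image $\mathfrak c_0$ in $\mathfrak c$. The Maurer–Cartan form of $A\times B$ therefore descends to a closed algebraic 1-form $\vartheta$ on $M$ with values in $\mathfrak c/\mathfrak c_0$. Its kernel at $g\in M$ is
$$\mathfrak g^*g+g\,\mathfrak l.\tag{6}$$

Let $\Lambda\subset G$ be the component through the identity of the preimage of the leaf under $g\mapsto gx$. By (5), it is tangent to the subspaces (6). Hence $\Lambda\subset M$.

The Zariski closure of $\Lambda$ dominates the closure $Y$ of the leaf, and a dense open subset of it lies in $M$. Choose in this open subset a variety $Y'$ which is dominant and generically finite over $Y$. By (5) and (6), the kernel of $\vartheta|_{Y'}$ is generically the pullback of the symplectic foliation. Lemma 4.1 now applies. **Q.E.D.**

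In case (b) of Theorem 1.3, every leaf lies in an orbit, and every orbit is a Poisson homogeneous space. So case (b) follows from Proposition 4.3 and case (a).

**Example 4.4.** Every Poisson homogeneous structure on a flag variety $G/P$ satisfies Bondal's conjecture.

More generally, let a semisimple group $G$ act on a Fano manifold $X$. Let $R\in\wedge^2\mathfrak g$ have $G$-invariant Schouten square, and suppose that the induced bivector field on $X$ is Poisson. Then the action is a Poisson action for the coboundary structure defined by $R$, and the bivector field is tangent to the orbits. So the conjecture holds. In particular it holds for every solution of the classical Yang–Baxter equation in $\wedge^2\mathfrak g$ and every Fano $G$-manifold.

## 5 A localization lemma and $\mathbb C^*$-actions

In this section no assumption is made on the modular classes of the leaf closures. We use instead the fact that a linear vector field cannot be transverse to a subbundle whose singular set is small.

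**Lemma 5.1.** *Let $U$ be the spectrum of a finitely generated, nonnegatively graded domain of positive dimension whose part of degree zero is $\mathbb C$. Let $W\subset U$ be a closed $\mathbb C^*$-invariant subset containing the vertex and the singular locus. Let $E$ be an invariant holomorphic subbundle of $T(U\setminus W)$ which contains the Euler field, and assume that*
$$\operatorname{rank}E>\dim W .$$
*Then every derivation $\xi$ of degree zero is tangent to $E$ at some point of $U\setminus W$.*

**Proof.** Suppose not. Put $P=(U\setminus\{0\})/\mathbb C^*$ and $P^0=(U\setminus W)/\mathbb C^*$. The space $P^0$ is a complex orbifold, of dimension $n$ say. Both $\xi$ and $E$ descend to it. Let $c$ be the corank of $E$, and put $e=\dim W$. Then $n-c=\operatorname{rank}E-1\ge e$.

Choose homogeneous functions $f_1,\dots,f_N$ of the same degree which vanish simultaneously only at the vertex. We choose them so that $f_1,\dots,f_e$ have no common zero on $W\setminus\{0\}$. Let $\chi\ge0$ be a smooth function on $P$ which vanishes near $P\setminus P^0$ and equals $1$ near $\{f_1=\dots=f_e=0\}$. If $e=0$, take $\chi=1$. Set
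$$\varphi=\log\Big(\sum_{j\le e}|f_j|^2+\chi\sum_{j>e}|f_j|^2\Big),\qquad\omega=\partial\bar\partial\varphi,\qquad u=\xi(\varphi).$$
The form $\omega$ and the function $u$ descend to $P$, and $\bar\partial u=i_\xi\omega$.

The form $\omega$ is the curvature of a smooth metric on an ample line bundle, so
$$\int_{P^0}\omega^n\neq0.\tag{7}$$
Near $P\setminus P^0$ it is pulled back from $\mathbb P^{e-1}$, so $\omega^e$ vanishes there.

Since $\xi$ is nowhere tangent to $E$, there is a smooth $(1,0)$-form $\tau$ on $P^0$ with $\tau(\xi)=1$ and $\tau|_E=0$. The operator $\mathcal D=\bar\partial-i_\xi$ has square zero, and
$$\mathcal D(\omega+u)=0,\qquad\mathcal D\tau=\bar\partial\tau-1 .$$
It follows that
$$(\omega+u)^n=-\mathcal D\Big(\sum_{j\ge0}\tau\wedge(\bar\partial\tau)^j\wedge(\omega+u)^n\Big).$$
The component of type $(n,n)$ of this identity reads
$$\omega^n=-\bar\partial\sum_{j\ge0}\binom n{j+1}u^{j+1}\,\tau\wedge(\bar\partial\tau)^j\wedge\omega^{n-1-j}.\tag{8}$$

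The annihilator of $E$ is a holomorphic bundle of rank $c$, and both $\tau$ and $\bar\partial\tau$ take their values in it. Hence the terms of (8) with $j\ge c$ vanish. Each remaining term contains $\omega^{n-c}$, which has compact support in $P^0$. Stokes' theorem on the orbifold $P^0$ now contradicts (7). **Q.E.D.**

**Proof of Theorem 1.3, cases (c) and (d).** Let $V$ generate the action, so that $L_V\pi=\lambda\pi$ for a constant $\lambda$. Differentiating the definition of $w_\mu$ shows that
$$[V,H_f]=H_{V(f)}+\lambda H_f,\qquad[V,w_\mu]\equiv\lambda w_\mu\ \ \text{modulo Hamiltonian vector fields}.\tag{9}$$

Suppose that $\dim D_{2k}\le2k<\dim X$. Call an algebraic set *invariant* if $V$, the $H_f$ and the $w_\mu$ are all tangent to it. Let $Y$ be an invariant subvariety of least dimension subject to $\dim Y\ge2k+1$. Its generic rank $p$ is at least $2k+2$. Every proper invariant subset of $Y$ has dimension at most $2k\le p-2$.

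In particular (3) holds. Moreover, no proper invariant subset of $Y$ meets $Y_{\rm reg}$, since it would then contain a leaf of dimension $p$. We use this in the following form:

> An invariant closed subset of $Y_{\rm reg}$ is either empty or all of $Y_{\rm reg}$.

By (1) and (9), the set where $w_\mu$ is tangent to $F$ is invariant. By Proposition 3.1(1), it is not all of $Y_{\rm reg}$. So $w_\mu$ is nowhere tangent to $F$, and
$$F'=F+\mathcal O\,w_\mu$$
is a well-defined subbundle of $TY_{\rm reg}$ of rank $p+1$.

The field $V$ lifts to $L$, so it defines a derivation of degree zero on the affine cone over $Y$. Apply Lemma 5.1 to this cone, taking for $W$ the cone over $Y\setminus Y_{\rm reg}$ together with the vertex, and for $E$ the preimage of $F$. We find that $V$ is tangent to $F$ at some point of $Y_{\rm reg}$.

*Case (c).* Here $\lambda\ne0$. By (9), the set where $V$ is tangent to $F'$ is invariant. It is not empty, so it is all of $Y_{\rm reg}$. We may therefore write
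$$V\equiv t\,w_\mu\pmod F$$
for a regular function $t$ on $Y_{\rm reg}$. The complement of $Y_{\rm reg}$ has codimension at least two, so $t$ extends to the normalization of $Y$ and is constant. Since $w_\mu$ preserves $F$, we get $[V,w_\mu]\equiv0$ modulo $F$. This contradicts (9), because $w_\mu$ is not tangent to $F$.

*Case (d).* Here $\lambda=0$. By (9), the set where $V$ is tangent to $F$ is invariant. So $V$ is a section of $F$ on all of $Y_{\rm reg}$.

Since there are finitely many fixed points, the general points of $Y$ have a common limit $x_0$ as the parameter of the action tends to $0$. Choose an eigenvector $s\in H^0(X,L^m)$, with $m>0$, such that $s(x_0)\neq0$. Put
$$U=Y\cap\{s\ne0\}.$$
This is an affine variety, preserved by the action, whose general points tend to $x_0$. So its coordinate ring is graded in nonnegative degrees, with only the constants in degree zero. Its vertex is $x_0$, and its Euler field is $V$.

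On $\{s\ne0\}$, the local volume forms $\mu$ with $\mu^{-m}=s$ differ by constants. They therefore define a single algebraic vector field $\xi=w_\mu$. It commutes with $V$, because $\pi$ is invariant and $s$ is an eigenvector. It is tangent to $Y$, so it is a derivation of degree zero of the coordinate ring of $U$.

Apply Lemma 5.1 with $W=(U\setminus Y_{\rm reg})\cup\{x_0\}$ and $E=F$. This is allowed, since $V$ is a section of $F$ and $\dim W\le p-2$. We find that $w_\mu$ is tangent to $F$ at some point of $Y_{\rm reg}$, which we have already excluded. **Q.E.D.**

**Example 5.2.** Consider a Poisson structure on $\mathbb P^n$ which is an eigenvector for a diagonal one-parameter subgroup with pairwise distinct weights. It satisfies Bondal's conjecture, whether or not its leaves have any first integrals.

**Example 5.3.** Suppose that $X$ is a $\mathbb C^*$-equivariant Fano compactification of the dual of a Lie algebroid, and that the linear Poisson structure extends to $X$. Then case (c) applies.

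## 6 Limits, and what remains

**End of the proof of Theorem 1.3.** In an algebraic family $(X_t,\pi_t)$ of Poisson Fano manifolds, the loci $D_{2k}(\pi_t)$ are the fibres of a closed subset of the total space, which is proper over the base. Their dimension is therefore upper semicontinuous. So the set of $t$ for which $\dim D_{2k}(\pi_t)\ge2k+1$ is Zariski closed. **Q.E.D.**

**Corollary 6.1.** *Let $X$ be a Fano manifold. Suppose that an irreducible component of the variety of Poisson structures on $X$ has a Zariski dense subset of structures of the types (a)–(d). Then every Poisson structure in that component satisfies Bondal's conjecture.*

**Remark 6.2.** The proof of Theorem 1.2 reduces the whole conjecture to one situation. There is a uniruled Poisson subvariety $Y$, satisfying (3), all of whose leaves of top dimension are Zariski dense. The modular vector field of $X$ is transverse to these leaves, and $K_Y|_S$ is not pseudo-effective. We have not been able to exclude this situation, and we know of no example of it.
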